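\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\too}{\longrightarrow}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MH}{\mathsf{MH}}

\title[Path decomposition and magnitude homology]{Path decomposition and magnitude homology of geodetic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{AW}, Asao and Wakatsuki use a minimal projective resolution to describe the magnitude homology of a geodetic quasi metric space as a free module on certain tuples. We give a short proof that needs only a cone construction and the long exact sequence of homology. The chain complex splits as a sum over paths, and each path contributes $0$ or $\Z$. The argument applies to every geodetic space. It shows that the homology is always free and that the tuples of \cite{AW} are always part of a basis. They form a whole basis for finite spaces and for all geodetic digraphs. For infinite spaces in general they do not, contrary to the statement in \cite{AW}. We give a counterexample and describe the missing generators.
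\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The {\it magnitude homology} $\MH^\ell_n(X)$ of a quasi metric space $(X,d)$, due to Hepworth--Willerton (\cite{HW}) and Leinster--Shulman (\cite{LS}), is computed from tuples of points of total length $\ell$. The differential deletes a point $y$ with neighbours $x,z$ when $d(x,y)+d(y,z)=d(x,z)$, a relation written $x\leq y\leq z$. The space is {\it geodetic} if the points between any two given points at finite distance are totally ordered.

For geodetic spaces, Kaneta and Yoshinaga (\cite{KY}) determined $\MH^\ell_n(X)$ when $\ell$ is below the infimum of the lengths of 4-cuts. The main theorem of Asao and Wakatsuki (\cite{AW} Theorem 1.1) has no restriction on $\ell$. For $\ell>0$ and $n>0$, let $\Theta^\ell_n$ be the set of $(x_0,\dots,x_n)\in X^{n+1}$ such that
\begin{enumerate}
\item $d(x_0,x_1)+\dots+d(x_{n-1},x_n)=\ell$,
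\item $\lnot(x_{i-1}\leq x_i\leq x_{i+1})$ whenever $0<i<n$,
\item the only points $a$ with $x_0\leq a\leq x_1$ are $x_0$ and $x_1$,
\item $x_{i-1}\leq x_i\leq a$ whenever $0<i<n$, $x_i\leq a\leq x_{i+1}$ and $a\neq x_{i+1}$.
\end{enumerate}
Their theorem states that $\MH^\ell_n(X)$ is free with basis $\Theta^\ell_n$ for every geodetic $X$. For finite $X$, they express magnitude homology as a $\mathsf{Tor}$ group following \cite{AI}, build a minimal projective resolution from the Jacobson radical and projective covers, and compare it with the bar resolution. They pass to infinite $X$ by a filtered colimit.

In this article, we work directly with the chain complex. Joining the consecutive points of a tuple by their intervals gives a {\it path} $\gamma:L\too X$, parametrized by length on a subset $L\subset[0,\ell]$. The differential does not change this path. We cut $L$ into {\it layers}: $J_0=\{0\}$, and $J_{k+1}$ consists of the later times that $\gamma$ reaches by a shortest route from every time in $J_k$ (Definition \ref{dflayer}). One short exact sequence moves the homology from each layer to the next, and this yields the following.

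\begin{thm}[Theorem \ref{main}, Theorem \ref{theta}, Corollary \ref{cases}]\label{thm1}
Let $X$ be any geodetic quasi metric space, and let $\ell>0$, $n>0$.
\begin{enumerate}
\item[(a)] $\MH^\ell_n(X)$ is free. It has a basis consisting of one tuple for each path of length $\ell$ with $J_n=\{\ell\}$.
\item[(b)] $\Theta^\ell_n$ is the part of this basis given by the paths whose layers $J_0,\dots,J_n$ all have a minimum.
\item[(c)] $\Theta^\ell_n$ is the whole basis if the intervals of $X$ are well-ordered, in particular if $X$ is finite or is a geodetic (di)graph of any cardinality. It is also the whole basis if $X$ has no 4-cut of length at most $\ell$.
\end{enumerate}
\end{thm}

Thus freeness and the independence of $\Theta^\ell_n$ hold in the full generality stated in \cite{AW}, and (b) says exactly when $\Theta^\ell_n$ spans. The spanning assertion cannot be proved in general, because it is false.

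\begin{thm}[Example \ref{counter}]\label{thm2}
There is a geodetic Menger convex metric space $Y$ such that $\Theta^\ell_n=\emptyset$ for all $\ell>0$, $n>0$, but $\MH^3_2(Y)\neq0$.
\end{thm}

The step of \cite{AW} that fails is the passage to the colimit (Remark \ref{colim}). The results there on finite spaces and graphs are not affected by this.

Our argument has close relatives in the homology of monomial algebras. The bar complex of such an algebra splits over words. Iyudu and Vlassopoulos (\cite{IV} Theorem 2.1 and Section 3) showed, by removing the beginning of the word, that each summand has at most one-dimensional homology, and they located it. As they note, this information is also contained in Anick's chains (\cite{An}). For finite $L$, our Proposition \ref{onepath} is an integral form of that result, and the recursion for $J_k$ is a one-path form of the recursion $\beta\kappa$ of \cite{AW}. Within magnitude homology, points labelled by time appear in Tajima--Yoshinaga (\cite{TY}), a decomposition by frames in \cite{KY}, and cancellation from the left end of a tuple in Gu (\cite{Gu}). What we add is the splitting by paths, valid in the presence of 4-cuts, and the use of whole layers in place of their first points, which treats finite and infinite spaces at once. The proof uses no result from these papers.

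\section{Preliminaries}
\subsection{Conventions for metric spaces}
A {\it quasi metric} on $X$ is a map $d:X\times X\too[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. For $d(x,z)<\infty$, the {\it interval} $I(x,z)=\{a\in X\mid x\leq a\leq z\}$ is ordered by setting $a\preceq b$ if $x\leq a\leq b$, or equivalently $a\leq b\leq z$. We call $X$ {\it geodetic} if all these orders are total. In that case
\begin{equation}\label{isom}
d(a,b)=d(x,b)-d(x,a)\quad\text{for } a,b\in I(x,z)\text{ with } d(x,a)\leq d(x,b).
\end{equation}
A {\it 4-cut} is a tuple $(x,y,z,w)$ of finite length with $x\leq y\leq z$, $y\leq z\leq w$, $y\neq z$ and $\lnot(x\leq y\leq w)$. From now on $X$ is geodetic and $0<\ell<\infty$.

\begin{lem}\label{union}
If $y\in I(x,z)$, then $I(x,z)=I(x,y)\cup I(y,z)$, and $d(x,a)=d(x,y)+d(y,a)$ for $a\in I(y,z)$.
\end{lem}
\begin{proof}
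Each $a\in I(x,z)$ is comparable with $y$, so it lies in $I(x,y)$ or $I(y,z)$. If $a\in I(y,z)$, then
\[
d(x,z)\leq d(x,a)+d(a,z)\leq d(x,y)+d(y,a)+d(a,z)=d(x,z).
\]
Hence $a\in I(x,z)$ and $d(x,a)=d(x,y)+d(y,a)$. The inclusion $I(x,y)\subset I(x,z)$ follows in the same way.
\end{proof}

\subsection{Magnitude chain complex}
By a {\it tuple} we mean a sequence $\mathbf x=(x_0,\dots,x_n)$ in $X$ with $x_i\neq x_{i+1}$ for all $i$. Its {\it times} are $t_i=\sum_{j<i}d(x_j,x_{j+1})$, and its {\it length} is $t_n$. An entry $x_i$ with $0<i<n$ is {\it smooth} if $x_{i-1}\leq x_i\leq x_{i+1}$. The group $\MC^\ell_n(X)$ is free on the tuples $(x_0,\dots,x_n)$ of length $\ell$, with
\[
\del\mathbf x=\sum_{x_i\text{ smooth}}(-1)^i(x_0,\dots,\hat x_i,\dots,x_n),
\]
and $\MH^\ell_n(X)$ is its homology. This is the normalized complex of \cite{HW,LS}. The unnormalized one, used in \cite{AW}, has the same homology by the usual normalization theorem. Elements of $\Theta^\ell_n$ are tuples in our sense, by (1) if $n=1$ and by (2) if $n>1$.

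\section{Path decomposition of the magnitude chain complex}
\subsection{Definition of paths}
\begin{df}
The {\it path} of a tuple $\mathbf x$ of length $\ell$ is
\[
\gamma_{\mathbf x}=\{(t_i+d(x_i,a),\,a)\mid 0\leq i<n,\ a\in I(x_i,x_{i+1})\}\subset[0,\ell]\times X.
\]
A {\it path of length $\ell$} is a set of this form.
\end{df}

By \eqref{isom}, a path is the graph of a map $\gamma:L\too X$ with $0,\ell\in L\subset[0,\ell]$. We have $d(\gamma(s),\gamma(t))=t-s$ when $t_i\leq s\leq t\leq t_{i+1}$, and hence $d(\gamma(s),\gamma(t))\leq t-s$ for all $s\leq t$ in $L$. We call a pair $s\leq t$ in $L$ {\it short} if equality holds. The triangle inequality gives
\begin{equation}\label{hered}
(s,t)\text{ short and } s\leq s'\leq t'\leq t\quad\Longrightarrow\quad(s',t')\text{ short}.
\end{equation}
Also, if $(r,s)$ and $(s,t)$ are short, then by definition
\begin{equation}\label{smooth}
\gamma(r)\leq\gamma(s)\leq\gamma(t)\quad\Longleftrightarrow\quad(r,t)\text{ short}.
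\end{equation}

\subsection{Construction of the summands}
Fix a path $\gamma:L\too X$. A finite set $S=\{s_0<\dots<s_n\}\subset L$ is {\it admissible} if $s_n=\ell$ and all $(s_i,s_{i+1})$ are short. A {\it segment} is an order-convex subset of $L$, possibly empty, in which all pairs are short.

\begin{df}
For a segment $A$, let $K_n(A)=K^\gamma_n(A)$ be the free abelian group on the admissible sets $S=\{s_0<\dots<s_n\}$ with $s_0\in A$. We put $\del S=\sum_{i=0}^n(-1)^i(S\setminus\{s_i\})$, where a set that is not a generator is read as $0$.
\end{df}

By \eqref{hered} and the definition of a segment, any set lying between two generators under inclusion is a generator. Hence the terms of $\del\del S$ cancel in pairs as usual, and $K(A)$ is a chain complex.

\begin{prop}\label{split}
We have $\MC^\ell_\ast(X)\cong\bigoplus_\gamma K^\gamma_\ast(\{0\})$, where $\gamma$ runs over the paths of length $\ell$. A generator $S$ of $K^\gamma(\{0\})$ corresponds to the tuple $\gamma(S)=(\gamma(s_0),\dots,\gamma(s_n))$, which has path $\gamma$.
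\end{prop}
\begin{proof}
For an admissible $S\ni0$, the tuple $\gamma(S)$ has $S$ as its set of times. Every tuple with path $\gamma$ is $\gamma(T)$ for its set of times $T$, which is admissible. Fix one such $T$. For any admissible $S\ni0$, both $\gamma(S)$ and $\gamma(T)$ are obtained from $\gamma(S\cup T)$ by successively deleting smooth entries, by \eqref{hered} and \eqref{smooth}. Such a deletion preserves the path by Lemma \ref{union}, so $\gamma(S)$ has path $\gamma$. Thus $S\mapsto\gamma(S)$ is a bijection onto the tuples with path $\gamma$. The differentials agree by \eqref{smooth}.
\end{proof}

\section{Magnitude homology of geodetic quasi metric spaces}
\subsection{Definition of $J_k$}
\begin{df}\label{dflayer}
The {\it layers} of a path $\gamma:L\too X$ are $J_0=\{0\}$ and
\[
J_{k+1}=\{t\in L\mid s<t\text{ and }(s,t)\text{ is short for every } s\in J_k\}
\]
if $J_k\neq\emptyset$. If $J_k=\emptyset$, we put $J_{k+1}=\emptyset$.
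\end{df}

Suppose that $J_k$ is a nonempty segment. By \eqref{hered}, $J_{k+1}$ is an initial part of the set of points above $J_k$, and both $J_{k+1}$ and $J_k\cup J_{k+1}$ are segments. By induction, the layers are therefore consecutive segments $J_0<J_1<\cdots$ of $L$. The definition and \eqref{hered} also give, for $J_k\neq\emptyset$,
\begin{equation}\label{far}
\parbox{0.8\textwidth}{if $t\in L$ lies above $J_k\cup J_{k+1}$, then $(p,t)$ is not short for some $p\in J_k$, and hence for every smaller $p\in J_k$.}
\end{equation}

\subsection{Description of magnitude homology via $J_k$}
\begin{lem}\label{cone}
If $J_k\neq\{\ell\}$, then $K(J_k\cup J_{k+1})$ is acyclic.
\end{lem}
\begin{proof}
Put $A=J_k\cup J_{k+1}$. We may assume $J_k\neq\emptyset$, since otherwise the complex is zero. Let $z$ be a nonzero cycle and $F\subset L$ the finite set of points occurring in it. Each point of $F$ lies in $A$ or above $A$. By \eqref{far}, we can take $p\in J_k$ so small that $p<\ell$, $p\leq\min F$, and $(p,t)$ is not short for any $t\in F\setminus A$.

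For $t\in F$, the pair $(p,t)$ is now short if and only if $t\in A$. Hence a set $S\subset F\setminus\{p\}$ is a generator if and only if $S\cup\{p\}$ is. For generators $S\subset F$, put $hS=S\cup\{p\}$ if $p\notin S$, and $hS=0$ if $p\in S$. This is the usual cone operator with apex $p$, and the equivalence just shown gives $\del hS+h\del S=S$. Therefore $z=\del hz$.
\end{proof}

\begin{prop}\label{onepath}
The group $H_n(K(\{0\}))$ is $\Z$ if $J_n=\{\ell\}$, and is $0$ otherwise. In the first case, there are $p_k\in J_k$ $(0\leq k\leq n)$ such that no pair $(p_k,p_{k+2})$ is short, and for any such choice $\{p_0,\dots,p_n\}$ is a generating cycle.
\end{prop}
\begin{proof}
Sorting the generators by the layer of their least element gives an exact sequence of complexes
\[
0\too K(J_{k+1})\too K(J_k\cup J_{k+1})\too K(J_k)\too0.
\]
By Lemma \ref{cone}, the connecting homomorphism is an isomorphism
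\begin{equation}\label{shift}
H_i(K(J_k))\cong H_{i-1}(K(J_{k+1}))\quad\text{whenever } J_k\neq\{\ell\}.
\end{equation}
If no layer equals $\{\ell\}$, then $H_n(K(J_0))\cong H_{-1}(K(J_{n+1}))=0$. Otherwise $J_m=\{\ell\}$ for a unique $m$, and $H_n(K(J_0))\cong H_{n-m}(K(\{\ell\}))$. Since $K(\{\ell\})$ is $\Z$ concentrated in degree $0$, the first claim follows.

If $J_n=\{\ell\}$, we can choose $p_n,p_{n-1},\dots,p_0$ in this order by \eqref{far}. For $k<n$, the set $\{p_k,\dots,p_n\}$ is admissible, and its boundary in $K(J_k\cup J_{k+1})$ is $\{p_{k+1},\dots,p_n\}$. So it is a cycle of $K(J_k)$, and the isomorphisms \eqref{shift} carry $\{p_0,\dots,p_n\}$ to the generator $\{\ell\}$.
\end{proof}

Propositions \ref{split} and \ref{onepath} together prove the following.

\begin{thm}\label{main}
For $\ell>0$ and $n>0$, the group $\MH^\ell_n(X)$ is free. It has one basis element for each path $\gamma$ of length $\ell$ with $J_n=\{\ell\}$, namely the class of $(\gamma(p_0),\dots,\gamma(p_n))$ with the $p_k$ as in Proposition \ref{onepath}. \qed
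\end{thm}

\subsection{Description of magnitude homology via $\Theta^\ell_n$}
If the layers $J_0,\dots,J_n$ of such a path have minima, then \eqref{far} allows the choice $p_k=\min J_k$. We make this choice whenever it is available.

\begin{thm}\label{theta}
The set $\Theta^\ell_n$ consists exactly of the tuples
\[
(\gamma(\min J_0),\dots,\gamma(\min J_n)),
\]
where $\gamma$ is a path of length $\ell$ with $J_n=\{\ell\}$ whose layers $J_0,\dots,J_n$ have minima. Hence $\Theta^\ell_n$ is part of a basis of $\MH^\ell_n(X)$. It is a basis if and only if these minima exist for every path of length $\ell$ with $J_n=\{\ell\}$.
\end{thm}
\begin{proof}
Let $\mathbf x$ be a tuple of length $\ell$ with path $\gamma$ and times $t_0,\dots,t_n$. Recall that $\gamma$ maps $L\cap[t_i,t_{i+1}]$ bijectively onto $I(x_i,x_{i+1})$. So condition (3) says that $J_0=L\cap[t_0,t_1)$. By \eqref{smooth} and \eqref{hered}, conditions (2) and (4) for the index $i$ say that
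\[
\{t\in L\mid t\geq t_i,\ (t_{i-1},t)\text{ is short}\}=L\cap[t_i,t_{i+1}).
\]
If $J_{i-1}=L\cap[t_{i-1},t_i)$, then the left side is $J_i$, by \eqref{hered}. By induction, $\mathbf x\in\Theta^\ell_n$ if and only if $J_i=L\cap[t_i,t_{i+1})$ for all $i<n$. In that case $J_n=\{\ell\}$, because $(t_{n-1},\ell)$ is short. Since the layers are consecutive, the condition is equivalent to $t_i=\min J_i$ for all $i\leq n$. The assertions now follow from Proposition \ref{split} and Theorem \ref{main}.
\end{proof}

\begin{cor}\label{cases}
The set $\Theta^\ell_n$ is a basis of $\MH^\ell_n(X)$ if every interval of $X$ is well-ordered, or if $X$ has no 4-cut of length at most $\ell$.
\end{cor}
\begin{proof}
Let $\gamma$ be a path with $J_n=\{\ell\}$. In the first case $L$ is a finite concatenation of well-ordered sets, so each nonempty layer has a minimum.

In the second case each layer $J_k$ with $0<k<n$ is a single point. Indeed, suppose that $s<s'$ lie in $J_k$. Take $t\in J_{k+1}$, and use \eqref{far} to find $r\in J_{k-1}$ with $(r,t)$ not short. As $(r,s')$ and $(s,t)$ are short, $(\gamma(r),\gamma(s),\gamma(s'),\gamma(t))$ is a 4-cut of length $t-r\leq\ell$, a contradiction.
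\end{proof}

Finite geodetic spaces and geodetic (di)graphs have finite intervals, so the proof of Theorem \ref{thm1} is complete.

\subsection{Geodetic Menger convex spaces}
A metric space is {\it Menger convex} if $I(x,y)\neq\{x,y\}$ for all $x\neq y$. Condition (3) then forces $\Theta^\ell_n=\emptyset$. For a geodetic Menger convex space without 4-cuts, Corollary \ref{cases} thus recovers Jubin's vanishing theorem (\cite{J} Theorem 7.2). In Section 5.3 of \cite{AW}, the vanishing is asserted without the assumption on 4-cuts. The next example refutes this, and with it the general spanning assertion.

\begin{eg}\label{counter}
Give the circle $\R/5\Z$ its arc length metric, and consider the subspace
\[
Y=\{0\}\cup(1,2)\cup[3,\tfrac72).
\]
The antipodes of its points form the set $\{\frac52\}\cup(\frac72,\frac92)\cup[\frac12,1)$, which misses $Y$. So $I(x,y)$ is the intersection of $Y$ with the unique shorter arc from $x$ to $y$, and $Y$ is geodetic. No point of $Y$ has an immediate successor in the cyclic order, so $Y$ is Menger convex. Hence $\Theta^\ell_n=\emptyset$ for all $\ell>0$, $n>0$.

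For $a\in(1,2)$, the tuple $(0,a,3)$ has length $3$, and it is a cycle because $d(0,3)=2$. Its path has the layers $\{0\}$, $(1,2)$, $\{3\}$, so it is nonzero in $\MH^3_2(Y)$ by Theorem \ref{main}. The middle layer has no minimum.

This can also be checked without the theorem. Let $f:\MC^3_2(Y)\too\Z$ be $1$ on the tuples $(0,a,3)$ with $a\in(1,2)$, and $0$ on all other tuples. A tuple having one of these as a term of its boundary is of the form $(0,a,b,3)$ with $1<a<b<2$, and
\[
\del(0,a,b,3)=(0,a,3)-(0,b,3).
\]
Thus $f\del=0$, while $f(0,a,3)=1$. \qed
\end{eg}

\begin{rem}\label{colim}
Magnitude homology is the colimit of its values on finite subspaces, but an inclusion of subspaces need not preserve $\Theta^\ell_n$. Let $F\subset Y$ be finite, contain $0$ and $3$, and meet $(1,2)$. Then $\Theta^3_2$ of $F$ contains $(0,a,3)$ with $a=\min(F\cap(1,2))$. When a smaller point of $(1,2)$ is added, this tuple leaves $\Theta^3_2$, yet its class survives, being homologous to the new generator. Theorem \ref{main} records such a class by its path, which does not depend on $a$.
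\end{rem}

\end{document}
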